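\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[The Single Set $3k-4$ Theorem]{A Short Proof of the Single Set Improvement to the $3k-4$ Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $3k-4$ Theorem places two finite sets $A,\,B\subseteq \Z$ with very small sumset inside short arithmetic progressions. Grynkiewicz showed that a much weaker hypothesis suffices for one of the sets: if $|B|\geq 3$ and
$$|A+B|=|A|+|B|+r<\Big(\frac{|A|}{s}+\frac{|B|}{2}-1\Big)(s+1),$$
where $s$ is an explicit integer determined by $|A|$ and $|B|$, then $B$ lies in an arithmetic progression with at most $|B|+r+1$ terms. His argument uses Kneser's Theorem, the Kemperman Structure Theorem and a discrete Brunn--Minkowski inequality. We give a short proof of the full result that needs none of these. The usual reduction modulo the diameter of $B$ is replaced by reduction modulo a generic polynomial with exponents in $B$. The quotient is then a field extension without intermediate fields, and the cases caused by subgroups do not arise. Only linear algebra, Gauss's Lemma and basic facts about minimal polynomials are assumed.
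\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be finite, nonempty sets of integers, with sumset
$$A+B=\{a+b:\;a\in A,\,b\in B\}.$$
We write $[x,y]$ for the set of integers from $x$ to $y$ inclusive, and $\gcd(B)$ for the greatest common divisor of the members of $B$.

An inverse theorem describes $A$ and $B$ when $|A+B|$ is small. The model for such theorems with exact bounds is the following result of Freiman \cite{freiman}.

\begin{theirtheorem}[$3k-4$ Theorem]\label{thm-freiman}
A finite, nonempty set $A\subseteq \Z$ with $|A+A|=2|A|+r\leq 3|A|-4$ lies in an arithmetic progression with at most $|A|+r+1$ terms.
\end{theirtheorem}

Versions for distinct summands are due to Freiman, to Lev and Smeliansky \cite{lev-smel}, and to Stanchescu; see \cite[Chapter 7]{gryn-book}. They cover both sets by short progressions when $|A+B|$ is below roughly $|A|+|B|+\min\{|A|,|B|\}$. Grynkiewicz \cite[Theorem 1.1]{gryn} found the threshold for covering $B$ alone, which is considerably higher when $|A|$ is large compared with $|B|$. The purpose of this paper is to give a simpler proof of his theorem, of which Theorem \ref{thm-freiman} is the case $A=B$.

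\begin{theorem}[Grynkiewicz]\label{thm-main}
Suppose $A,\,B\subseteq \Z$ are finite and nonempty, $|B|\geq 3$, and the integer $s\geq 1$ is determined by
\begin{equation}\label{hyp-s}
(s-1)s\Big(\frac{|B|}{2}-1\Big)+s-1<|A|\leq s(s+1)\Big(\frac{|B|}{2}-1\Big)+s.
\end{equation}
If
\begin{equation}\label{hyp-sum}
|A+B|=|A|+|B|+r<\Big(\frac{|A|}{s}+\frac{|B|}{2}-1\Big)(s+1),
\end{equation}
then $B$ lies in an arithmetic progression with at most $|B|+r+1$ terms.
\end{theorem}

We will obtain Theorem \ref{thm-main} from the following upper bound for $|A|$, which does not involve $s$ and is better suited to induction.

\begin{proposition}\label{prop-main}
Suppose $A,\,B\subseteq \Z$ are finite and nonempty, $k=|B|-2\geq 1$ and $D=|A+B|-|A|$. If $B$ lies in no arithmetic progression with at most $D+1$ terms, then
$$|A|\leq \sum_{j\geq 1}\max\{0,\,D-jk\}.$$
\end{proposition}

The only earlier proof of Theorem \ref{thm-main} known to us is the original one. Following Lev and Smeliansky, it reduces $A$ and $B$ modulo $n=\max B-\min B$. If the reduced sets satisfy the Cauchy--Davenport inequality, one can delete an element of $A$ from each residue class and use induction. Ruzsa \cite{ruzsa} had earlier proved the analogous theorem for Lebesgue measure, also by reducing modulo the diameter of $B$ (see de Roton \cite{roton}); on the circle, the required inequality always holds. In $\Z/n\Z$ it can fail because of subgroups, and most of the work in \cite{gryn} goes into this case. It takes Kneser's Theorem, the Kemperman Structure Theorem with each of its four types of elementary pairs, a Freiman isomorphism into $\Z^2$, compression, a discrete Brunn--Minkowski inequality, and a long minimization in two integer variables.

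We avoid this case altogether. If a set is encoded by the span of the monomials $t^a$ with exponents in the set, then reduction modulo $n$ becomes reduction modulo $t^n-1$. The induction works equally well with any other polynomial of degree $n$ whose exponents lie in $B$. For a generic such polynomial, the quotient is a field extension with no intermediate fields, and there the Cauchy--Davenport inequality has no exceptions.

Several of the ingredients have a history. Our induction is a linear form of Case 3 in the proof of \cite[Theorem 1.1]{gryn}. Lemma \ref{lem-cd} is the easiest case of the linear Kneser Theorem of Hou, Leung and Xiang \cite{hlx} (see \cite{bsz} for inseparable extensions), and we prove it with their linear version of the Dyson transform. Couvreur and Z\'emor \cite{cz} carried the Lev--Smeliansky method over to function fields to prove a $3k-4$ Theorem for the square of a subspace; in their argument intermediate fields are allowed, and analyzing them is the main task. Finally, cutting by a generic hyperplane is the idea behind Castelnuovo's genus bound, and Lemma \ref{lem-generic} is an elementary instance of the monodromy argument for the uniform position principle \cite[Chapter III]{acgh}. Other links between sumsets and monomial curves can be found in \cite{elias}. Our contribution is the observation that a generic modulus removes the hard case of Theorem \ref{thm-main}. None of the results just cited is assumed below.

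\section{Preliminaries}

Let $K$ be a field. Subspaces and dimensions are always taken over $K$. For subspaces $X$ and $Y$ of a commutative $K$-algebra, $XY$ denotes the span of all products $xy$ with $x\in X$ and $y\in Y$. For a finite set $S$ of nonnegative integers, let $V_S\subseteq K[t]$ be the span of $\{t^a:\;a\in S\}$. Then
\begin{equation}\label{dictionary}
\dim V_S=|S|\quad\mbox{ and }\quad V_SV_T=V_{S+T}.
\end{equation}

We use Gauss's Lemma in the following form: if $R$ is a unique factorization domain, then an irreducible element of $R[t]$ of positive degree in $t$ remains irreducible over the fraction field of $R$.

Call a finite field extension $L/K$ \emph{minimal} if no field lies strictly between $K$ and $L$. Such extensions behave like groups of prime order.

\begin{lemma}\label{lem-cd}
Let $L/K$ be a minimal extension, and let $X,\,Y\subseteq L$ be nonzero subspaces with $XY\neq L$. Then
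$$\dim XY\geq \dim X+\dim Y-1.$$
\end{lemma}

\begin{proof}
We use induction on $\dim Y$. Dividing $Y$ by one of its nonzero elements, we may assume $1\in Y$. Then $X\subseteq XY$, which settles the case $\dim Y=1$ and shows that $X\neq L$.

If $\dim Y\geq 2$, choose $y\in Y\setminus K$. By minimality, the field $K[y]$ equals $L$. Hence $yX\nsubseteq X$, as otherwise $X$ would be a nonzero, proper ideal of $L$. Choose $e\in X$ with $ey\notin X$, and set
$$X'=X+eY\quad\mbox{ and }\quad Y'=Y\cap e^{-1}X.$$
Since $eY'=X\cap eY$, we have
$$\dim X'+\dim Y'=\dim X+\dim Y\quad\mbox{ and }\quad X'Y'=XY'+(eY')Y\subseteq XY.$$
Moreover, $1\in Y'$ and $y\notin Y'$, so $0<\dim Y'<\dim Y$. The induction hypothesis applied to $X'$ and $Y'$ gives the result.
\end{proof}

\section{The Proof}

We first construct the polynomial that takes the place of $t^n-1$.

\begin{lemma}\label{lem-generic}
Let $n\geq 2$, and let $B\subseteq [0,n]$ satisfy $0,\,n\in B$ and $\gcd(B)=1$. Then there are a field $K$ and an irreducible polynomial $f\in V_B\subseteq K[t]$ of degree $n$ such that $K[t]/(f)$ is a minimal extension of $K$.
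\end{lemma}

\begin{proof}
Throughout this proof, $b$ ranges over $B\setminus\{0\}$. Let $z$ and $\mathbf c=(c_b)_b$ be independent indeterminates over $\C$, and set
$$F=\C(\mathbf c),\qquad p(t)=\sum_b c_bt^b,\qquad w=p(z),\qquad K=F(w),\qquad L=F(z).$$
Take $f=p(t)-w$, which has degree $n$ and lies in $V_B$ because $0\in B$. The element $w$ is transcendental over $F$, and $f$ is irreducible in $F[w,t]$ since $-f$ is monic of degree one in $w$. By Gauss's Lemma, $f$ is irreducible over $K$. As $f(z)=0$, we have $K[t]/(f)\cong K(z)=L$ and $[L:K]=n$.

Over $L$, we have $f=p(t)-p(z)=(t-z)g$, where
$$g=\sum_b c_bg_b\quad\mbox{ and }\quad g_b=\frac{t^b-z^b}{t-z}=\prod_{\zeta^b=1,\;\zeta\neq 1}(t-\zeta z).$$
We claim that $g$ is irreducible over $L$. Since $g$ has total degree one in $\mathbf c$, any factorization of $g$ into two factors in $\C[\mathbf c,z,t]$ has one factor free of $\mathbf c$. Comparing coefficients of $c_b$ shows that this factor divides every $g_b$. But $\gcd(B)=1$, so no $\zeta\neq 1$ satisfies $\zeta^b=1$ for all $b$, and the factor must be constant. Thus $g$ is irreducible in $\C[\mathbf c,z,t]$. Its degree in $t$ is $n-1\geq 1$, so the claim follows from Gauss's Lemma.

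Now let $M$ be a field with $K\subseteq M\subsetneq L$. Then $M(z)=L$, so the minimal polynomial of $z$ over $M$ has degree at least two. In $L[t]$, it is a multiple of $t-z$ and a divisor of $f=(t-z)g$. As $g$ is irreducible, its degree must be $n$. Hence $[L:M]=n=[L:K]$, and $M=K$.
\end{proof}

For a fixed integer $k\geq 1$ and any $E\in\Z$, write
$$\Phi(E)=\sum_{j\geq 1}\max\{0,\,E-jk\}.$$
The function $\Phi$ is nonnegative and nondecreasing, and separating the first term gives
\begin{equation}\label{recursion}
\Phi(E)\geq (E-k)+\Phi(E-k).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-main}]
Translate $B$ so that $\min B=0$, let $d=\gcd(B)$, and split $A$ into its residue classes $A_1,\ldots,A_m$ modulo $d$. The sets $A_i+B$ are pairwise disjoint. Translate each $A_i$ into the nonnegative multiples of $d$, placing them so far apart that the sets $A_i+B$ remain pairwise disjoint. This changes neither $|A|$ nor $|A+B|$. After dividing by $d$, we may therefore assume that $\min A\geq 0$, $\min B=0$ and $\gcd(B)=1$. Let $n=\max B\geq 2$. Since $B\subseteq [0,n]$, the hypothesis on $B$ gives $D<n$.

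Take $K$ and $f$ from Lemma \ref{lem-generic}, let $\pi:K[t]\rightarrow L=K[t]/(f)$ be the quotient map, and set $W=V_B$. The space $W$ contains $f$ and consists of polynomials of degree at most $n$. Hence $W\cap \ker\pi=Kf$, and
$$\dim \pi(W)=|B|-1=k+1.$$
In view of \eqref{dictionary}, the proposition is the case $U=V_A$, $E=D$ of the following statement.

\medskip

\noindent\textbf{Claim.} \emph{If $U\subseteq K[t]$ is a finite-dimensional subspace and $E<n$ is an integer with $\dim UW\leq \dim U+E$, then $\dim U\leq \Phi(E)$.}

\medskip

We use induction on $\dim U$, the case $U=0$ being trivial. Let $U\neq 0$. Dividing $U$ by the largest power of $f$ that divides all its elements changes neither $\dim U$ nor $\dim UW$, so we may assume $\pi(U)\neq 0$. Set
$$U'=U\cap \ker\pi\quad\mbox{ and }\quad N=UW\cap \ker\pi.$$
We will use that $N$ contains both $fU$ and $U'W$.

First, $fU\subseteq N$ because $f\in W$. Thus $\dim N\geq \dim U$, and
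$$\dim \big(\pi(U)\pi(W)\big)=\dim UW-\dim N\leq E<n=\dim L.$$
So Lemma \ref{lem-cd} applies to $\pi(U)$ and $\pi(W)$, and gives
\begin{equation}\label{key}
\dim\pi(U)+k\leq \dim UW-\dim N\leq E.
\end{equation}

Second, $U'W\subseteq N$ because $\ker \pi$ is an ideal. Since $\dim U'=\dim U-\dim\pi(U)$, the first inequality in \eqref{key} yields
$$\dim U'W\leq \dim N\leq \dim UW-\dim \pi(U)-k\leq \dim U'+(E-k).$$
As $\dim U'<\dim U$, the induction hypothesis gives $\dim U'\leq \Phi(E-k)$. By \eqref{key} and \eqref{recursion},
$$\dim U=\dim\pi(U)+\dim U'\leq (E-k)+\Phi(E-k)\leq \Phi(E).$$
This proves the claim and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $k=|B|-2$ and $D=|A+B|-|A|=|B|+r$. By Proposition \ref{prop-main}, it is enough to show that $\Phi(D)<|A|$. The hypotheses \eqref{hyp-s} and \eqref{hyp-sum} can be written as
$$k\binom{s}{2}+s\leq |A|\leq k\binom{s+1}{2}+s\quad\mbox{ and }\quad sD-k\binom{s+1}{2}<|A|.$$
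Together they give $sD<ks(s+1)+s$, so the integer $D$ is at most $(s+1)k$. If $D\geq sk$, it follows that
$$\Phi(D)=\sum_{j=1}^{s}(D-jk)=sD-k\binom{s+1}{2}<|A|.$$
If $D<sk$, then $\Phi(D)\leq \Phi(sk)=k\binom{s}{2}<|A|$.
\end{proof}

\section{Concluding Remarks}

Proposition \ref{prop-main} is sharp for all $D>k\geq 1$. Let $m$ be the largest integer with $mk<D$, take any $n>D$, and set
$$B=[0,k]\cup\{n\}\quad\mbox{ and }\quad A=\bigcup_{j=1}^{m}\big((j-1)n+[1,D-jk]\big).$$
Then $A+B=\bigcup_{j=0}^{m}(jn+[1,D-jk])$. Thus $|A|=\Phi(D)$ and $|A+B|=|A|+D$, while every arithmetic progression containing $B$ has at least $n+1$ terms. These sets are discrete versions of extremal sets for Ruzsa's inequality, which are described in \cite{roton}.

The connection with curves extends from the method to the bound itself. If $D=qk+\varepsilon$ with $0\leq \varepsilon<k$, then $\Phi(D)=k\binom{q}{2}+q\varepsilon$. This is exactly Castelnuovo's bound for the genus of a nondegenerate, irreducible curve of degree $D+1$ in $\mathbb P^{k+1}$ \cite[Chapter III]{acgh}.

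\end{document}
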